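\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Rad}{Rad}
\renewcommand{\phi}{\varphi}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Negligible sets and the equality problem]{Negligible sets, free products, and the equality problem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miasnikov and Osin asked for a finitely presented group in which equality of words can be decided only on sets of words of density zero. We show that every finitely generated group with unsolvable word problem has this property, for every finite generating set. In this generality, only sets of density one had been ruled out. Following Andrews and Ho, we treat the word problem as an equivalence relation, and our use of random words resembles their method of coding into free products.

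If the group is recursively presented and has finite amenable radical, as happens after taking any nontrivial free product, then we show that the density tends to zero exponentially fast. Some hypothesis is needed here: we construct a recursively presented group for which no computable rate is valid. We also determine the complexity of the associated index sets.
\end{abstract}

\maketitle

\section{Introduction}

Dehn \cite{De11} asked for an algorithm that decides when two words represent the same element of a finitely presented group. Novikov \cite{No55} and Boone \cite{Bo59} showed that for some groups there is none. One can then ask how large a part of an unsolvable word problem can still be solved. Kapovich, Myasnikov, Schupp, and Shpilrain \cite{KMSS} found that this part is often very large. For example, in any finitely generated group that maps onto $\Z$, there is a linear time algorithm which decides, for almost every word, whether that word is trivial.

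The word problem can be read either as a set or as an equivalence relation, and Andrews and Ho \cite{AH} make a case for the second reading. Throughout, $X$ is a finite set with $m$ elements, $F$ is the free group on $X$, viewed as the set of reduced words, and $G=F/R$. We write $u=_Gv$ if $u$ and $v$ represent the same element of $G$, and we let $W_G$ be this equivalence relation on $F$. If $G$ is recursively presented, then $W_G$ is a computably enumerable (c.e.) equivalence relation, or \emph{ceer}. The two readings come apart as soon as we restrict the inputs. In that setting, the second is known as the equality problem.

\begin{defn}[Miasnikov--Osin \cite{MO}]\label{def:ep}
A \emph{partial algorithm for $W_G$} takes a pair $(u,v)\in F\times F$ and, if it halts, correctly answers whether $u=_Gv$. The equality problem of $G$ is \emph{decidable on} a set $S\subseteq F$ if some partial algorithm for $W_G$ halts on every pair in $S\times S$.
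\end{defn}

\begin{defn}
Let $F_n$ be the set of reduced words of length $n$. For $S\subseteq F$, put $\rho_n(S)=|S\cap F_n|/|F_n|$. The set $S$ is \emph{generic} if $\rho_n(S)\to 1$, \emph{negligible} if $\rho_n(S)\to 0$, and \emph{strongly negligible} if $\rho_n(S)=O(t^{-n})$ for some $t>1$.
\end{defn}

Miasnikov and Osin \cite{MO} constructed infinite recursively presented groups in which no algorithm can list infinitely many distinct elements. They called such groups \emph{algorithmically finite}. In the language of ceers \cite{AS19}, the word problem is \emph{dark}. Their main application was a recursively presented group whose equality problem is decidable only on strongly negligible sets \cite[Corollary 1.4]{MO}. The construction uses infinitely many relators, and they posed the following problem.

\begin{question}[{\cite[Problem 1.5]{MO}}]\label{q:MO}
Is there a finitely presented group whose equality problem is
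\begin{enumerate}
\item[(a)] decidable only on negligible sets?
\item[(b)] undecidable on every generic set?
\end{enumerate}
\end{question}

Part (b) is the weaker of the two. Its analogue for semigroups had been settled by Myasnikov and Rybalov \cite{MR}, and Gilman, Miasnikov, and Osin \cite{GMO} had a partial result for amenable groups. Cavaleri \cite{Ca18} answered (b) using Kharlampovich's solvable groups \cite{Kh81}. Carnevale and Cavaleri \cite{CC} then proved that a finitely generated group has solvable word problem whenever its equality problem is decidable on a generic set, or more generally on a set of upper Banach density one. This is the closest earlier work that we know. It rests on the fact that such a set contains a translate of every finite set, which fails already for a subgroup of index two. To our knowledge, part (a) has remained open.

In this paper we answer (a), and we find all of the examples. In Section \ref{sec:negligible}, we show that \emph{if the equality problem of a finitely generated group is decidable on a set which is not negligible, then the group has solvable word problem}. So the finitely presented groups satisfying (a) are exactly those with unsolvable word problem, and the generating set plays no role.

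Our argument resembles the construction of $*$-universal groups by Andrews and Ho \cite[\S 4]{AH}. They code into a free product using words of the form $ax_1ax_2\cdots ax_k$, in which a separator $a$ keeps the letters $x_i$ apart. Identifying letters identifies the corresponding words, and without such an identification the words stay distinct. In Section \ref{sec:slots}, we observe that almost every long word already has this shape. Any prescribed finite list of words can serve as the letters, with random material as the separators. An algorithm that compares enough long words must therefore give away information about the letters. We turn this information into a solution of the word problem by means of a condition on ceers which is similar to darkness.

In \cite{AH}, a group is $*$-universal if its word problem is not a universal ceer but becomes one in every nontrivial free product. Free products have a similar effect here. In Section \ref{sec:free}, we show that \emph{if $G$ is recursively presented, has unsolvable word problem, and has finite amenable radical, then its equality problem is decidable only on strongly negligible sets}. This applies to $K*H$ whenever $K$ and $H$ are finitely presented, $K$ has unsolvable word problem, and $H$ is nontrivial. So the full conclusion of \cite[Corollary 1.4]{MO} holds for finitely presented groups. Note that $K*\Z$ maps onto $\Z$, so for this group it is generically easy to decide whether a single word is trivial. Our results concern the equality problem only.

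In Section \ref{sec:rate}, we show that the density in the first result need not tend to zero at any computable rate. We end in Section \ref{sec:index} by showing that the associated index sets are $\Pi^0_3$-complete.

\subsubsection*{Remark on partial algorithms:}
As in \cite{KMSS}, a partial algorithm may diverge but may not give a wrong answer. We do not require the set $S$ in Definition \ref{def:ep} to be c.e. If it is c.e., then nothing changes if we ask for correct answers only on $S\times S$, since the algorithm can first wait for both inputs to appear in $S$.

\subsubsection*{Remark on densities:}
Our upper bounds hold uniformly for all the sets on which a given algorithm works, and for all of their translates. For a partial algorithm $\Omega$, we put
\[
\delta_n(\Omega)=\max\{\rho_n(gSh) : g,h\in F,\ S\subseteq F,\ \Omega\text{ halts on all of }S\times S\}.
\]
We will bound $\delta_n(\Omega)$. The density of a set in a ball is a weighted average of its densities in spheres, and for $m\geq 2$ the weights grow geometrically. So convergence to zero and exponential decay both pass to balls and to translates of balls. In particular, our first result contains the theorem of Carnevale and Cavaleri quoted above.

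\section{Slots in random words}\label{sec:slots}

In this section we assume that $m\geq 2$. By a \emph{letter} we mean one of the $2m$ elements of $X^{\pm1}$.

\subsection{Padding}

We want to exchange one subword for another without changing the length of a word or causing cancellation.

\begin{defn}
A \emph{slot alphabet} is a set $Z=\{z_1,\dots,z_M\}$ of $M\geq 2$ distinct nonempty reduced words which all have the same length, the same first letter, and the same last letter.
\end{defn}

\begin{lem}\label{lem:pad}
Suppose that $R\neq 1$. Let $y_1,\dots,y_M\in F$, where $M\geq 2$, be pairwise distinct in $G$ and have lengths of the same parity. Then there is a slot alphabet $\{z_1,\dots,z_M\}$ with $z_i=_Gy_i$ for every $i$.
\end{lem}

\begin{proof}
Fix a nonempty cyclically reduced word $r\in R$. For each letter $b$ and each $k\geq 2$, there is a reduced word $c$ of length $k$, beginning with $b$, so that $crc^{-1}$ is reduced as written. Indeed, the last letter of $c$ only has to avoid the inverse of the letter before it, the inverse of the first letter of $r$, and the last letter of $r$, and there are at least four letters. Write $r(b,k)$ for such a word $crc^{-1}$. It lies in $R$, begins with $b$, ends with $b^{-1}$, and has length $|r|+2k$.

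If some $y_i$ is empty, replace it by $rr$. Fix $x\in X$. Choose a letter $b_i$ different from $x$ and from the first letter of $y_i$. Choose a letter $b_i'$ different from $x$ and from the inverse of the last letter of $y_i$. For any $k_i\geq 2$, the word
\[
z_i=r(x,k_i)\,r(b_i,2)\,y_i\,r(b'_i,2)\,r(x,2)
\]
is reduced as written. It begins with $x$, ends with $x^{-1}$, equals $y_i$ in $G$, and has length $|y_i|+4|r|+2k_i+12$. By the assumption on parities, we can choose the $k_i$ so that these lengths agree. The $z_i$ are distinct because they are distinct in $G$.
\end{proof}

\subsection{Templates}

Fix a slot alphabet $Z=\{z_1,\dots,z_M\}$ whose words have length $\ell$. Cut each $w\in F_n$, starting from the left, into $q(n)=\lfloor n/(\ell+1)\rfloor$ blocks of $\ell+1$ letters, followed by a remainder. If the last $\ell$ letters of a block spell a word of $Z$, we call these $\ell$ positions a \emph{slot} of $w$. Let $s(w)$ be the number of slots of $w$.

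Two words of $F_n$ have the same \emph{template} if they have the same slots and agree outside of them. Replacing the content of a slot by another word of $Z$ keeps the word reduced and does not affect any other block. So the templates partition $F_n$, and a template with $s$ slots consists of exactly $M^s$ words, namely
\begin{equation}\label{eq:template}
a_0\,z_{i_1}\,a_1\,z_{i_2}\cdots z_{i_s}\,a_s\qquad (1\leq i_1,\dots,i_s\leq M)
\end{equation}
for certain fixed words $a_0,\dots,a_s$. Counting by exchanging local patterns in this way is a familiar device, used for instance in Kesten's work on self-avoiding walks \cite{Ke63}.

\begin{lem}\label{lem:many}
Let $p=\frac23(2m-1)^{-\ell}$. For every $\theta\in[0,1)$ and every $n$, with the convention $0^0=1$,
\[
\frac1{|F_n|}\sum_{w\in F_n}\theta^{s(w)}\leq \bigl(1-p(1-\theta)\bigr)^{q(n)}.
\]
\end{lem}

\begin{proof}
We can produce a uniformly random element of $F_n$ one letter at a time. The first letter is uniform among all $2m$ letters, and each later letter is uniform among the $2m-1$ letters that do not cancel its predecessor. Let $x$ be the first letter of $z_1$, and condition on everything that precedes a given block. With probability at least $\frac{2m-2}{2m-1}\geq\frac23$, the block does not begin with $x^{-1}$. Given this, its remaining letters spell $z_1$ with probability $(2m-1)^{-\ell}$. So the block contains a slot with conditional probability at least $p$.

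Now $\theta^{s(w)}$ is a product with one factor for each block. The factor is $\theta$ if the block contains a slot and $1$ otherwise, so its conditional expectation is at most $1-p(1-\theta)$. The lemma follows by induction on the number of blocks.
\end{proof}

\begin{prop}\label{prop:line}
Let $S\subseteq F$, and suppose that there are no $a,b\in F$ and $i\neq j$ for which both $az_ib$ and $az_jb$ lie in $S$. Then for all $g,h\in F$ and all $n$,
\[
\rho_n(gSh)\leq \frac1M+(1-p)^{q(n)}.
\]
\end{prop}

\begin{proof}
The hypothesis passes to $gSh$, so we may assume that $g=h=1$. By Lemma \ref{lem:many} with $\theta=0$, the words with no slot make up a proportion at most $(1-p)^{q(n)}$ of $F_n$. The other words fall into disjoint sets of the form $\{az_1b,\dots,az_Mb\}$, obtained by varying the content of the first slot. Each of these sets has $M$ elements, at most one of which lies in $S$.
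\end{proof}

\section{Decidable sets are negligible}\label{sec:negligible}

\subsection{Preliminary on ceers}

A \emph{transversal} of an equivalence relation is a set of pairwise inequivalent elements. A ceer with infinitely many classes is dark if it has no infinite c.e.\ transversal. We need a companion condition, which says that no infinite transversal can avoid a given c.e.\ supply of inequalities. Its use below, through a maximal finite configuration chosen non-uniformly, is a standard kind of argument in computability theory.

\begin{lem}\label{lem:ceer}
Let $E$ be a ceer, and let $T$ be a symmetric c.e.\ relation which is disjoint from $E$ and invariant under $E$ in each coordinate. Suppose that every infinite transversal of $E$ contains two $T$-related elements. Then every $E$-class is computable.
\end{lem}

\begin{proof}
Fix $y_0$. Among the transversals that contain $y_0$ and contain no two $T$-related elements, let $Y$ be maximal under inclusion. By hypothesis, $Y$ is finite. We claim that $y$ is inequivalent to $y_0$ if and only if
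\[
(\exists y'\in Y\setminus\{y_0\})\ y\mathrel{E}y'\qquad\text{or}\qquad(\exists y'\in Y)\ y\mathrel{T}y'.
\]
If $y$ is inequivalent to $y_0$ and both alternatives fail, then we could add $y$ to $Y$, contrary to maximality. If $y\mathrel{E}y_0$, then the first alternative fails because $Y$ is a transversal. The second would give $y_0\mathrel{T}y'$ for some $y'\in Y$, which is also impossible.

The displayed condition is c.e. Thus the class of $y_0$ and its complement are both c.e.
\end{proof}

The ceer $E$ itself need not be computable. For an example, identify $2n$ with $2n+1$ exactly when $n$ is in the halting set, and let $T$ relate any two numbers that do not lie in a common set $\{2n,2n+1\}$. In a group, however, a single computable class is enough to solve the word problem.

\subsection{Groups}

The next theorem does not assume that $G$ is recursively presented.

\begin{thm}\label{thm:main}
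Let $G$ be a group with unsolvable word problem, generated by a finite set $X$. Then $\delta_n(\Omega)\to 0$ for every partial algorithm $\Omega$ for $W_G$. In particular, every set on which the equality problem of $G$ is decidable is negligible.
\end{thm}

\begin{proof}
Cyclic groups and free groups have solvable word problem, so $m\geq 2$ and $R\neq 1$. Suppose that $\limsup_n\delta_n(\Omega)>1/M$ for some integer $M\geq 2$. We will show that $R$ is computable. The positive answers of $\Omega$ will present a group $G'$ that maps onto $G$, and the negative answers will supply the relation $T$ needed to apply Lemma \ref{lem:ceer} to $W_{G'}$.

Fix a nontrivial $r\in R$. Let $R'$ be the normal closure in $F$ of $r$ together with all $u^{-1}v$ such that $\Omega$ answers yes on $(u,v)$. Then $R'$ is c.e., and $1\neq R'\leq R$. Put $G'=F/R'$, so that $W_{G'}$ is a ceer.

Define $y\mathrel{T}y'$ to hold if there are $a,b,u,v\in F$ such that
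\[
u=_{G'}ayb,\qquad v=_{G'}ay'b,
\]
and $\Omega$ answers no on $(u,v)$ or on $(v,u)$. This relation is c.e., symmetric, and invariant under $W_{G'}$. If $y=_Gy'$, then any such $u$ and $v$ are equal in $G$, so $\Omega$ does not answer no. Hence $T$ is disjoint from $W_G$, and therefore also from $W_{G'}$.

\begin{lem}\label{lem:edge}
Among any $2M$ words that are pairwise distinct in $G'$, there are two that are $T$-related.
\end{lem}

\begin{proof}
Choose $M$ of the words, say $y_1,\dots,y_M$, whose lengths have the same parity. Lemma \ref{lem:pad}, applied to $G'$, gives a slot alphabet $\{z_1,\dots,z_M\}$ with $z_i=_{G'}y_i$. Let $p$ and $q(n)$ be as in Section \ref{sec:slots} for this alphabet. Since $(1-p)^{q(n)}\to 0$, there is an $n$ with
\[
\delta_n(\Omega)>\frac1M+(1-p)^{q(n)}.
\]
Let $S$, $g$, and $h$ attain the maximum in the definition of $\delta_n(\Omega)$. By Proposition \ref{prop:line}, the set $S$ contains $u=az_ib$ and $v=az_jb$ for some $a,b\in F$ and some $i\neq j$. Thus $\Omega$ halts on $(u,v)$. Since $y_i$ and $y_j$ are distinct in $G'$, so are $u$ and $v$. By the definition of $R'$, the answer is not yes. So it is no, and $y_i\mathrel{T}y_j$.
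\end{proof}

By Lemmas \ref{lem:ceer} and \ref{lem:edge}, the $W_{G'}$-class of the empty word is computable. This class is $R'$. Next, no two words of $R$ are $T$-related, because they are equal in $G$. So Lemma \ref{lem:edge} also shows that $R'$ has index less than $2M$ in $R$. Thus $R$ is a finite union of cosets of a computable subgroup of $F$, and is computable. This contradicts the assumption on $G$.
\end{proof}

If the word problem is solvable, then the equality problem is decidable on all of $F$. Together with the Novikov--Boone theorem, this gives the answer to Question \ref{q:MO}(a).

\begin{cory}\label{cor:main}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item The word problem of $G$ is unsolvable.
\item For some finite generating set, the equality problem of $G$ is decidable only on negligible sets.
\item For every finite generating set, the equality problem of $G$ is decidable only on negligible sets.
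\end{enumerate}
In particular, there are finitely presented groups satisfying \textup{(3)}.
\end{cory}

\section{Free products and strong negligibility}\label{sec:free}

The proof of Theorem \ref{thm:main} varied one slot at a time. To get an exponential bound we vary all of them at once. Then we must know that the changes made in different slots do not undo one another. In \cite{AH}, this is the job of the separator $a$. Our separators are arbitrary words, and we use nonamenability in place of normal forms.

\subsection{Preliminary on amenability}

Every group $G$ has a largest amenable normal subgroup, its \emph{amenable radical} $\Rad(G)$. An element lies outside $\Rad(G)$ exactly when its normal closure is nonamenable. We use two classical criteria.

\begin{thm}[Kesten \cite{Ke59}]\label{thm:kesten}
Let $H$ be a group with a finite symmetric generating set $Y$, and let $\lambda$ be its left regular representation on $\ell^2(H)$. Then $H$ is nonamenable if and only if $\frac1{|Y|}\sum_{y\in Y}\lambda(y)$ has norm less than $1$.
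\end{thm}

\begin{thm}[Grigorchuk \cite{Gr80}, Cohen \cite{Co82}]\label{thm:cogrowth}
Let $m\geq 2$ and let $S$ be a nontrivial normal subgroup of $F$. Then $F/S$ is amenable if and only if $\limsup_n|S\cap F_n|^{1/n}=2m-1$.
\end{thm}

\begin{defn}
Let $N$ be a normal subgroup of $G$. A set $S\subseteq F$ is \emph{$N$-separated} if any two words of $S$ that are equal in $G/N$ are already equal in $G$.
\end{defn}

When $N=G$, the following is essentially one direction of Theorem \ref{thm:cogrowth}.

\begin{prop}\label{prop:sep}
Suppose that $R\neq 1$, and let $N$ be a nonamenable normal subgroup of $G$. There are $c>0$ and $t>1$ so that $\rho_n(gSh)\leq ct^{-n}$ for every $N$-separated set $S$, all $g,h\in F$, and all $n$.
\end{prop}

\begin{proof}
Since $G$ is nonamenable, $m\geq 2$. Translates of $N$-separated sets are $N$-separated, so we may assume that $g=h=1$.

The elements of $N$ that can be represented by words of even length form a subgroup of index at most $2$ in $N$. This subgroup is nonamenable, so it has a finitely generated nonamenable subgroup $H$. Let $y_1,\dots,y_M$ be words of even length that represent, without repetition, a symmetric generating set of $H$. By Lemma \ref{lem:pad}, there is a slot alphabet $\{z_1,\dots,z_M\}$ with $z_i=_Gy_i$.

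Let $\lambda$ be the left regular representation of $G$ on $\ell^2(G)$, and put
\[
P=\frac1M\sum_{i=1}^M\lambda(z_i).
\]
The restriction of $\lambda$ to $H$ is a direct sum of copies of the regular representation of $H$. So $\theta=\|P\|$ is less than $1$ by Theorem \ref{thm:kesten}.

Consider a template with $s$ slots, written as in \eqref{eq:template}. For $f\in G$, let $\xi_f\in\ell^2(G)$ be the indicator function of $\{f\}$. The proportion of words in the template that represent $f$ is
\[
\bigl\langle \lambda(a_0)\,P\,\lambda(a_1)\,P\cdots P\,\lambda(a_s)\,\xi_1,\ \xi_f\bigr\rangle .
\]
This is at most $\theta^s$, because each $\lambda(a_i)$ is unitary.

Every $z_i$ is trivial in $G/N$, so all the words in the template are equal in $G/N$. Those that lie in $S$ therefore represent a single element of $G$, and they make up a proportion at most $\theta^s$ of the template. Summing over the templates and using Lemma \ref{lem:many}, we get
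\[
\rho_n(S)\leq\frac1{|F_n|}\sum_{w\in F_n}\theta^{s(w)}\leq\bigl(1-p(1-\theta)\bigr)^{q(n)}.
\]
The right-hand side does not depend on $S$ and decays exponentially in $n$.
\end{proof}

\subsection{Exponential decay and some applications}

\begin{thm}\label{thm:strong}
Let $G$ be a recursively presented group, generated by a finite set $X$, and let $\Omega$ be a partial algorithm for $W_G$. At least one of the following holds.
\begin{enumerate}
\item There is a $t>1$ so that $\delta_n(\Omega)=O(t^{-n})$.
\item There is a c.e.\ set of words which contains no word that is trivial in $G$, and contains every word that represents an element outside $\Rad(G)$.
\end{enumerate}
If the word problem of $G$ is unsolvable and $\Rad(G)$ is finite, then \textup{(1)} holds. In that case, every set on which the equality problem of $G$ is decidable is strongly negligible.
\end{thm}

\begin{proof}
If $R=1$, then (2) is clear. So assume that $R\neq 1$ and that (1) fails. For $z\in F$, let $N_z$ be the normal closure of $z$ in $G$. Let $U$ be the set of $z$ for which there is a pair $(u,v)$ such that $\Omega$ answers no on $(u,v)$, although $u$ and $v$ are equal in $G/N_z$. The groups $G/N_z$ are recursively presented uniformly in $z$, so $U$ is c.e. If $z=_G1$, then $G/N_z=G$, and so $z\notin U$ because $\Omega$ gives no wrong answers.

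Now let $z$ represent an element outside $\Rad(G)$, so that $N_z$ is nonamenable. If every set $S$ such that $\Omega$ halts on $S\times S$ were $N_z$-separated, then Proposition \ref{prop:sep} would give (1). So $\Omega$ halts on some pair $(u,v)$ which is equal in $G/N_z$ but not in $G$. Its answer must be no, and hence $z\in U$. This proves (2).

Finally, suppose that (2) holds and $\Rad(G)$ is finite. The words that are nontrivial in $G$ are those in the set given by (2), together with those in finitely many $W_G$-classes. They form a c.e.\ set, so the word problem is solvable.
\end{proof}

Acylindrically hyperbolic groups have finite amenable radical \cite{Os16}, so the last part of the theorem covers every such group that is finitely presented and has unsolvable word problem. For free products, we recall the well-known direct argument.

\begin{lem}\label{lem:freeprod}
If $K$ is infinite and $H$ is nontrivial, then $\Rad(K*H)$ is trivial.
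\end{lem}

\begin{proof}
Let $N$ be a nontrivial normal subgroup. Then $N$ has an element that is not conjugate into a factor. Indeed, if $N$ contains a nontrivial element of one factor, then it contains the commutator of this element with a nontrivial element of the other. So some $g\in N$ translates along an axis $L$ in the Bass--Serre tree. After conjugating, we may assume that $L$ passes through the vertex $v$ fixed by $K$.

The infinite group $K$ acts freely on the edges at $v$, and only two of these edges lie in $L$. So there is a $k\in K$ with $kL\cap L=\{v\}$. By the ping-pong lemma, $g$ and $kgk^{-1}$ generate a free group of rank two. Thus $N$ is nonamenable.
\end{proof}

\begin{cory}\label{cor:freeprod}
Let $K$ and $H$ be finitely generated recursively presented groups, where $K$ has unsolvable word problem and $H$ is nontrivial. Then for every finite generating set of $K*H$, the equality problem is decidable only on strongly negligible sets. In particular, there are finitely presented groups with this property.
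\end{cory}

\begin{proof}
The group $K$ is infinite, and $K*H$ is recursively presented with unsolvable word problem. Apply Lemma \ref{lem:freeprod} and Theorem \ref{thm:strong}.
\end{proof}

Direct products do not have this effect.

\begin{prop}\label{prop:direct}
Let $K$ be a finitely presented amenable group with unsolvable word problem, and let $H$ be a finitely presented group with solvable word problem. For every finite generating set of $G=K\times H$, the equality problem is decidable on a set which is not strongly negligible.
\end{prop}

\begin{proof}
Let $S$ be the kernel of the map $F\to K$. Since $K$ has unsolvable word problem, $m\geq 2$ and $S\neq 1$. By Theorem \ref{thm:cogrowth}, $S$ is not strongly negligible. On input $(u,v)$, answer no if $u$ and $v$ have different images in $H$. Otherwise, search for a derivation of $u=_Gv$, and answer yes if one is found. This algorithm gives no wrong answers, and it halts on $S\times S$.
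\end{proof}

Kharlampovich \cite{Kh81} constructed a finitely presented solvable group $K$ with unsolvable word problem. Taking $H$ to be trivial, we see that $K$ behaves like a $*$-universal group: it fails the conclusion of Corollary \ref{cor:freeprod}, but its free product with any nontrivial finitely presented group satisfies it. Taking $H$ to be free of rank two, we see that the hypothesis on $\Rad(G)$ in Theorem \ref{thm:strong} cannot be replaced by nonamenability of $G$.

\section{Negligibility has no computable rate}\label{sec:rate}

We next show that the conclusion of Theorem \ref{thm:main} is the best possible for recursively presented groups.

\begin{thm}\label{thm:rate}
There are a two-generated, recursively presented, solvable group $G$ with unsolvable word problem, and a set $S$ on which its equality problem is decidable, with the following property. For every computable nonincreasing function $\epsilon\colon\omega\to\Q_{>0}$ that tends to $0$, we have $\rho_n(S)>\epsilon(n)$ for infinitely many $n$.
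\end{thm}

\begin{proof}
We confine the unsolvability to a central subgroup which has very few short elements. The group is a variant of a construction of P.~Hall \cite{Ha54}. The central subgroup is thinned using a dense simple set in the sense of Martin \cite{Ma63}, whose construction we recall first.

Let $(\phi_i)_{i\in\omega}$ be the standard list of partial computable functions. We build a c.e.\ set $A$ of positive integers. Let $\gamma_0<\gamma_1<\cdots$ list the positive integers outside $A$. The requirements are:
\begin{itemize}
\item[$P_e$:] If $i\leq e$ and $\phi_i(e)$ converges, then $\gamma_e>\phi_i(e)$.
\end{itemize}
At stage $s$, let $\gamma_{0,s}<\gamma_{1,s}<\cdots$ list the positive integers that are not yet in $A$. We say that $P_e$ \emph{requires attention} if, for some $i\leq e$, the computation $\phi_i(e)$ halts within $s$ steps with a value at least $\gamma_{e,s}$. If some $P_e$ with $e\leq s$ requires attention, we enumerate $\gamma_{e,s}$ into $A$ for the least such $e$.

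Once the requirements before $P_e$ have stopped acting, $\gamma_{e,s}$ changes only when $P_e$ acts. Each such action increases it, and it only has to pass finitely many values. By induction, every $\gamma_{e,s}$ reaches a limit and every $P_e$ is met. The set $A$ is not computable, since otherwise $e\mapsto\gamma_e$ would be some $\phi_i$, contrary to $P_i$.

Now let $V$ and $C$ be the vector spaces over $\Z/2\Z$ with bases $\{v_i: i\in\Z\}$ and $\{c_k: k\geq 1\}$. Define a bilinear map $\beta\colon V\times V\to C$ by $\beta(v_i,v_j)=c_{i-j}$ if $i>j$, and $\beta(v_i,v_j)=0$ otherwise. Make $V\times C$ into a group by
\[
(v,c)(v',c')=\bigl(v+v',\ c+c'+\beta(v,v')\bigr).
\]
The shift $v_i\mapsto v_{i+1}$ preserves $\beta$, so it induces an automorphism of this group that fixes $C$ pointwise. Let $H$ be the corresponding semidirect product with an infinite cyclic group $\langle y\rangle$, and put $x=(v_0,0)$. Then $y^ixy^{-i}=(v_i,0)$ is an involution, and $[x,y^kxy^{-k}]=(0,c_k)$ for $k\geq1$. So $H$ is generated by $X=\{x,y\}$, and $C$ is central in $H$. The quotient $D=H/C$ is the wreath product $(\Z/2\Z)\wr\Z$. The formulas above solve the word problems of $H$ and $D$.

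Let $G$ be the quotient of $H$ by the span of $\{c_k: k\in A\}$, and let $N$ be the image of $C$ in $G$, so that $G/N=D$. Then $G$ is solvable, and it is recursively presented because $A$ is c.e. Since $[x,y^kxy^{-k}]=_G1$ exactly when $k\in A$, its word problem is unsolvable. Put $j(n)=|\{1,\dots,n\}\setminus A|$.

\begin{lem}\label{lem:fewlifts}
The words in $F_n$ with a given image in $D$ represent at most $2^{j(n)}$ elements of $G$.
\end{lem}

\begin{proof}
In $H$, a word of length $n$ is a product of elements $(v_i,0)$, whose indices differ pairwise by at most $n$, followed by a power of $y$. So it equals $(v,c)y^k$ with $c$ in the span of $c_1,\dots,c_n$. Its image in $D$ determines $v$ and $k$, and the image of this span in $G$ has $2^{j(n)}$ elements.
\end{proof}

\begin{lem}\label{lem:bigset}
There is an $N$-separated set $S$ so that $\rho_n(S)\geq 2^{-j(n)-1}$ for infinitely many $n$.
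\end{lem}

\begin{proof}
The set of words that represent a given element of $D$ is negligible. To see this, fix $M\geq2$, apply Lemma \ref{lem:pad} in $D$ to $y^2,y^4,\dots,y^{2M}$, and use Proposition \ref{prop:line} to bound the upper density by $1/M$.

So we can choose $0=n_0<n_1<\cdots$ in such a way that, for each $i\geq1$, at least half of the words of length $n_i$ are \emph{new}, meaning that they are not equal in $D$ to any word of length at most $n_{i-1}$. For each $i\geq1$ and each $d\in D$ represented by a new word of length $n_i$, choose a preimage of $d$ in $G$ that is represented by as many words of length $n_i$ as possible. Put those words into $S$. Each $d$ is considered for at most one $i$, so $S$ is $N$-separated. By Lemma \ref{lem:fewlifts}, $\rho_{n_i}(S)\geq \frac12\cdot2^{-j(n_i)}$.
\end{proof}

The equality problem of $G$ is decidable on this set $S$. On input $(u,v)$, answer no if $u$ and $v$ are distinct in $D$, and otherwise search for a derivation of $u=_Gv$. This halts on $S\times S$ because $S$ is $N$-separated.

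Finally, let $\epsilon$ be given, and let $f(e)$ be the least $n$ with $\epsilon(n)<2^{-e-2}$. Then $f=\phi_i$ for some $i$. For any $n\geq\gamma_i$, take $e\geq i$ with $\gamma_e\leq n<\gamma_{e+1}$. Then $j(n)=e+1$, and $n>f(e)$ by $P_e$. Hence $\epsilon(n)<2^{-e-2}=2^{-j(n)-1}$. The theorem now follows from Lemma \ref{lem:bigset}.
\end{proof}

We do not know whether the group in Theorem \ref{thm:rate} can be finitely presented. At the other extreme, the constant $t$ in Theorem \ref{thm:strong} depends on the algorithm, and we do not know whether there is a finitely presented group for which one constant works for all algorithms.

\section{The index set of negligibility}\label{sec:index}

Andrews and Ho \cite{AH} showed that darkness is a $\Pi^0_3$-complete property of finitely generated recursive presentations. The properties studied here have the same complexity, already for finite presentations. We use the theorem of Boone and Rogers \cite{BR66} that the set of finite presentations with solvable word problem is $\Sigma^0_3$-complete.

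\begin{thm}
Each of the following sets is $\Pi^0_3$-complete.
\begin{enumerate}
\item The finite presentations of groups whose equality problem is decidable only on negligible sets.
\item The finite presentations of groups $G$ such that $\delta_n(\Omega)$ decays exponentially for every partial algorithm $\Omega$ for $W_G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:main}, the first set is the complement of the set considered by Boone and Rogers.

For the second, it is a $\Pi^0_2$ condition on a program $\Omega$ and a finite presentation that $\Omega$ gives no wrong answers. The maximum that defines $\delta_n(\Omega)$ is attained at a finite set $S$, so for rational $\alpha$ the condition $\delta_n(\Omega)>\alpha$ is $\Sigma^0_1$. Exponential decay is therefore a $\Sigma^0_2$ condition, and the second set is $\Pi^0_3$.

For hardness, send a presentation of $K$ to the natural presentation of $K*\Z$. If $K$ has solvable word problem, then so does $K*\Z$, and some $\Omega$ has $\delta_n(\Omega)=1$ for all $n$. Otherwise, the presentation of $K*\Z$ lies in the second set by Lemma \ref{lem:freeprod} and Theorem \ref{thm:strong}.
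\end{proof}

\end{document}
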